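\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ul}{\underline}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cTr}{c-Tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}

\begin{document}

\title{The Case Sum Rules Without Coefficient Stripping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Simon and Zlato\v{s} on the $C_0$ and higher Case sum rules for Jacobi matrices with possibly infinitely many eigenvalues. It needs no step-by-step sum rule and no Hardy space theory. Their place is taken by a pointwise factorization of the spectral density, whose two factors are controlled by the same semicontinuity lemma.
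\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the sum rule that ties the Szeg\H{o} integral of a measure on the real line to its recursion coefficients and its mass points. Let $J$ be a bounded Jacobi matrix on $\ell^2(\{1,2,\dots\})$, with diagonal entries $b_n\in\bbR$ and off-diagonal entries $a_n>0$. Let $\nu$ be the spectral measure of $\delta_1$ and $P_n$ its orthonormal polynomials. Then $P_n(J)\delta_1=\delta_{n+1}$, and the leading coefficient of $P_n$ is
\[
\gamma_n=(a_1a_2\cdots a_n)^{-1}.
\]

We write $\sigma'$ for the density of the absolutely continuous part of a measure $\sigma$. The free matrix $J_0$ has $a_n\equiv1$ and $b_n\equiv0$. Its spectral measure $\nu_0$ is the semicircle law, $\nu_0'(2\cos\theta)=\pi^{-1}\sin\theta$. The Szeg\H{o} integral is
\begin{equation}\label{1.1}
Z(J)=Z(\nu)=\frac1{2\pi}\int_0^\pi\ln\frac{\nu_0'(2\cos\theta)}{\nu'(2\cos\theta)}\,d\theta\ \in(-\infty,\infty].
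\end{equation}
If $\sigma_\ess(J)\subset[-2,2]$, we list the eigenvalues above $2$ in decreasing order as $E_j^+$ and those below $-2$ in increasing order as $E_j^-$. A finite list is padded with $\pm2$. Write $E_j^\pm=\beta_j^\pm+(\beta_j^\pm)^{-1}$ with $\abs{\beta_j^\pm}\ge1$, and put
\begin{equation}\label{1.2}
\calE_0(J)=\sum_{j,\pm}\ln\abs{\beta_j^\pm}.
\end{equation}
We will give a new proof of the following result.

\begin{t1}[Simon--Zlato\v{s} \cite{SZ}]
Let $\sigma_\ess(J)\subset[-2,2]$, and assume that $A_0(J)=\lim\ln\gamma_n$ exists in $[-\infty,\infty]$. Finiteness of two of the numbers $A_0(J)$, $\calE_0(J)$, $Z(J)$ forces finiteness of the remaining one, and in that case
\begin{equation}\label{1.3}
Z(J)=A_0(J)+\calE_0(J).
\end{equation}
\end{t1}

{\it Remarks.} 1. We prove the complete form of this result, \cite[Theorem~4.1]{SZ}, which does not assume the limit and includes all the higher sum rules. It is Theorem~\ref{T4.1} below.

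\smallskip
2. Compactness of $J-J_0$ is not assumed. It comes out of the proof.

\smallskip
Let $J_n$ be the Jacobi matrix that keeps $a_j,b_j$ for $j\le n$ and has $a_j=1$, $b_j=0$ for $j>n$, and let $\nu_n$ be its spectral measure. For $J_n$, \eqref{1.3} is Jensen's formula for a polynomial, and the eigenvalue sums are handled by the min-max principle. So the difficulty lies in the next statement, and in a version of it for arbitrary $J$ that allows a bounded error.

\begin{t2}
If $J-J_0$ is compact, then $Z(J_n)\to Z(J)$, whether or not $Z(J)$ is finite.
\end{t2}

The proof can be described in a few lines. There is an explicit function $q_n\ge0$, quadratic in $P_n$ and $P_{n-1}$, with $\nu_n'=\nu_0'/q_n$. Since the logarithm of a product is a sum,
\begin{equation}\label{1.4}
Z(\nu)=Z(\nu_n)+Z(q_n\nu).
\end{equation}
Now $\nu_n\to\nu$ and $q_n\nu\to\nu_0$ weakly, $Z$ is lower semicontinuous, and $Z(\nu_0)=0$. The first limit gives $\liminf Z(\nu_n)\ge Z(\nu)$. The second limit and \eqref{1.4} give $\limsup Z(\nu_n)\le Z(\nu)$.

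\smallskip
We now describe the earlier work and what we take from it.

(1) The finite rank sum rules are due to Case \cite{Case}. Killip and Simon \cite{KS} introduced the approximation by $J_n$ together with semicontinuity of the entropy. That gives one inequality in \eqref{1.3}, and we keep their argument for it. Peherstorfer and Yuditskii \cite{PY} obtained the limit of $\gamma_n$ when $Z(J)$ and $\calE_0(J)$ are both finite.

(2) In \cite{KS,SZ}, the opposite inequality comes from step-by-step sum rules, which compare $J$ with the matrix $J^{(n)}$ obtained by deleting the first $n$ rows and columns. Semicontinuity is then applied to $J^{(n)}$. In \cite{SZ}, these rules rest on a study of the boundary behavior of the $m$-function. The shortest route we know is that of Simon \cite{S04}, \cite[Chapter~3]{S11}. It derives them from a factorization theorem for meromorphic Herglotz functions, for which one must construct a conditionally convergent Blaschke product and exclude a singular inner factor. The identity \eqref{1.4} replaces this whole stage, with $q_n\nu$ in the role of the spectral measure of $J^{(n)}$.

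(3) Nazarov, Peherstorfer, Volberg, and Yuditskii \cite{NPVY} also avoid stripping, for sum rules whose weights vanish at $\pm2$. They pass to the limit along $J_n$ using the Denisov--Rakhmanov theorem, Szeg\H{o} asymptotics for a regularized measure, and a positivity lemma. Gamboa, Nagel, and Rouault \cite{GNR} obtain the $P_2$ sum rule from large deviations for random matrices.

(4) Our model is Szeg\H{o}'s argument on the unit circle \cite{Sz}, where the corresponding inequality follows from Jensen's inequality; the contrast with the line is pointed out in \cite{Snew}. On the line, Jensen's inequality loses a constant. Alpan and Zinchenko \cite{AZ} recently combined it with estimates for Chebyshev polynomials to prove Szeg\H{o}-type theorems on very general sets. For an interval, their upper and lower bounds on $\gamma_n$ give the finiteness assertion of Theorem~1, but they differ by a factor of $2$ and so do not give \eqref{1.3}.

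(5) The weak limits behind $q_n\nu\to\nu_0$ are due to Nevai \cite{Nev}, and $q_n$ is a relative of the Tur\'an determinants studied in \cite{MNT}. Thus the separate ingredients are classical. What we have not seen before is their combination through \eqref{1.4}.

\smallskip
Section~\ref{s2} proves Theorem~2 and contains the only new step. Section~\ref{s3} derives the sum rules for $J_n$, and Section~\ref{s4} takes the limit. Section~\ref{s5}, which is not needed for Theorem~1, recovers the main applications in \cite{SZ}. No result from the papers above is used without proof.

\section{Continuity of Szeg\H{o} Integrals Under Truncation}\label{s2}

A \emph{weight} is a continuous function $\varphi\ge0$ on $[0,\pi]$. Let $\rho$ be the image of $\varphi(\theta)\,d\theta/2\pi$ under $x=2\cos\theta$. For a finite positive measure $\sigma$, put
\[
Z_\varphi(\sigma)=\int\ln\frac{\nu_0'}{\sigma'}\,d\rho,
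\]
and let $Z_\varphi(J)=Z_\varphi(\nu)$. The weight $\varphi=1$ gives $Z$. The goal of this section is the following theorem, which contains Theorem~2.

\begin{theorem}\label{T2.1}
For every bounded Jacobi matrix $J$ and every weight $\varphi$, there is $C<\infty$ such that
\begin{equation}\label{2.1}
Z_\varphi(J)\le\liminf Z_\varphi(J_n)\le\limsup Z_\varphi(J_n)\le Z_\varphi(J)+C.
\end{equation}
If $J-J_0$ is compact, one can take $C=0$.
\end{theorem}

We need three standard facts. The first is the semicontinuity of relative entropy.

\begin{lemma}\label{L2.2}
On the finite positive measures on a compact interval $I\supset[-2,2]$, $Z_\varphi$ is weakly lower semicontinuous, and $Z_\varphi(\sigma)\ge-\sigma(I)-C_\varphi$ for a constant $C_\varphi$.
\end{lemma}

\begin{proof}
The function $\ln(\nu_0'/\rho')=\ln(4\sin^2\theta/\varphi)$ is $\rho$-integrable, so $Z_\varphi(\sigma)$ differs by a constant from $H(\sigma)=\int\ln(\rho'/\sigma')\,d\rho$. Both assertions therefore follow from
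\begin{equation}\label{2.2}
H(\sigma)=\sup_{g\in C(I)}\biggl[\int(1+g)\,d\rho-\int e^g\,d\sigma\biggr].
\end{equation}
The inequality $1+g-e^g\sigma'/\rho'\le\ln(\rho'/\sigma')$ shows that $H(\sigma)$ is well defined and is at least the supremum.

For the converse, Lusin's theorem lets us use bounded Borel functions $g$. Put $g_N=-N$ where $\rho'=0$ and on a Lebesgue null set carrying the singular part of $\sigma$. Elsewhere, let $g_N$ be $\ln(\rho'/\sigma')$ truncated to $[-N,N]$. Then $e^{g_N}d\sigma\le d\rho+e^{-N}d\sigma$. So the bracket is at least $\int g_N\,d\rho-e^{-N}\sigma(I)$, which tends to $H(\sigma)$.
\end{proof}

The second fact describes $\nu_n$. For $n\ge1$ and $x=z+z^{-1}$, let
\begin{equation}\label{2.3}
u_n(z)=z^n\bigl[P_n(x)-a_nzP_{n-1}(x)\bigr].
\end{equation}
This is a real polynomial in $z$ with $u_n(0)=\gamma_n$, the Jost function of $J_n$.

\begin{lemma}\label{L2.3}
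For $x=2\cos\theta\in(-2,2)$, we have $\nu_n'(x)=\nu_0'(x)/\abs{u_n(e^{i\theta})}^2$. The zeros of $u_n$ in $\abs z<1$ are simple, and they are the numbers $1/\beta_j^\pm(J_n)$ given by the eigenvalues of $J_n$ outside $[-2,2]$.
\end{lemma}

\begin{proof}
Use the entries of $J_n$, and set $a_0=1$. For $z\ne0$, let $(\psi_k)_{k\ge0}$ be the solution of
\[
a_{k-1}\psi_{k-1}+b_k\psi_k+a_k\psi_{k+1}=x\psi_k\qquad(k\ge1)
\]
with $\psi_k=z^k$ for $k>n$. Then $a_n\psi_n=z^n$. If $f$ is another solution, the Wronskian $a_k(f_{k+1}\psi_k-f_k\psi_{k+1})$ does not depend on $k$. Taking $f_0=0$, $f_k=P_{k-1}(x;J_n)$ and comparing $k=0$ with $k=n$ gives $\psi_0=u_n(z)$. When $z=e^{i\theta}$, taking $f=\bar\psi$ and comparing $k=0$ with $k=n+1$ gives $\Ima(\bar\psi_0\psi_1)=\sin\theta$.

For $\abs z<1$, the vector $\psi=(\psi_k)_{k\ge1}$ is in $\ell^2$ and $(x-J_n)\psi=\psi_0\delta_1$. Hence
\[
\int\frac{d\nu_n(t)}{x-t}=\frac{\psi_1}{\psi_0},
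\]
a rational function of $z$. By Stieltjes inversion, $\pi\nu_n'(2\cos\theta)=\Ima(\psi_1/\psi_0)=\sin\theta/\abs{u_n(e^{i\theta})}^2$. Since $\psi_0$ and $\psi_1$ cannot vanish together, the zeros of $u_n$ in the disk are the poles of the left side. These are simple and occur exactly at the eigenvalues.
\end{proof}

Let $\tau(x)$ be $x$ truncated to $[-2,2]$, and define on $\bbR$
\begin{equation}\label{2.4}
q_n=P_n^2-a_n\tau P_nP_{n-1}+a_n^2P_{n-1}^2.
\end{equation}
Then $q_n\ge0$, because $\abs\tau\le2$, and $q_n(2\cos\theta)=\abs{u_n(e^{i\theta})}^2$.

\begin{lemma}\label{L2.4}
We have $\int q_n\,d\nu\le(1+a_n)^2$. If $J-J_0$ is compact, then $q_n\nu\to\nu_0$ weakly.
\end{lemma}

\begin{proof}
The bound follows from $\int\abs{P_jP_k}\,d\nu\le1$. Suppose $a_n\to1$ and $b_n\to0$. For a polynomial $f$ and $k=0,1$,
\[
\int fP_nP_{n-k}\,d\nu=\langle\delta_{n+1},f(J)\delta_{n+1-k}\rangle\to\frac1\pi\int_0^\pi f(2\cos\theta)\cos(k\theta)\,d\theta.
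\]
Indeed, the matrix element involves only entries within a fixed distance of $n$, and the right side is its value for the two-sided free matrix. By the Weierstrass theorem, the limit holds for all continuous $f$. Applying it to the three terms of \eqref{2.4},
\[
\int fq_n\,d\nu\to\frac1\pi\int_0^\pi f(2\cos\theta)\,(2-2\cos^2\theta)\,d\theta=\int f\,d\nu_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
The norms $\|J_n\|$ are bounded, and $\nu_n$ has the same first $n$ moments as $\nu$. So $\nu_n\to\nu$ weakly, and Lemma~\ref{L2.2} gives the first inequality.

By Lemma~\ref{L2.3}, almost everywhere on $(-2,2)$,
\[
\frac{\nu_0'}{\nu'}=\frac{\nu_0'}{\nu_n'}\cdot\frac{\nu_0'}{q_n\nu'}.
\]
Also $Z_\varphi(J_n)=\int\ln q_n\,d\rho$ is finite, since $u_n$ is a nonzero polynomial. Therefore
\begin{equation}\label{2.5}
Z_\varphi(J)=Z_\varphi(J_n)+Z_\varphi(q_n\nu).
\end{equation}
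By Lemmas~\ref{L2.2} and \ref{L2.4}, the last term is bounded below uniformly in $n$. If $J-J_0$ is compact, the same lemmas show that its $\liminf$ is at least $Z_\varphi(\nu_0)=0$. This is the last inequality in \eqref{2.1}.
\end{proof}

\section{The Finite Rank Sum Rules}\label{s3}

From now on, $\sigma_\ess(J)\subset[-2,2]$. For $\ell\ge1$, let $T_\ell$ be the Chebyshev polynomial, $T_\ell(\cos\theta)=\cos\ell\theta$, and define
\begin{align*}
Y_\ell(J)&=-\frac1\pi\int_0^\pi\ln\frac{\nu_0'(2\cos\theta)}{\nu'(2\cos\theta)}\,\cos(\ell\theta)\,d\theta&&\text{if }Z(J)<\infty,\\
X_\ell(J)&=-\frac1\ell\sum_{j,\pm}\bigl[(\beta_j^\pm)^\ell-(\beta_j^\pm)^{-\ell}\bigr]&&\text{if }\calE_0(J)<\infty,\\
B_\ell(J)&=\frac2\ell\bigl[T_\ell(J/2)-T_\ell(J_0/2)\bigr].
\end{align*}
We write $Z_\ell^\pm$ for $Z_\varphi$ with $\varphi=1\pm\cos\ell\theta$. When $Z(J)<\infty$, these integrals are finite and $Z_\ell^\pm=Z\mp\frac12Y_\ell$.

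Let $J_{m;F}$ be the upper left $m\times m$ corner of $J$. We will use the following consequence of tridiagonality, which we call \emph{locality}. The $k$-th diagonal entry of $T_\ell(J/2)$ is a polynomial in the $a_j,b_j$ with $\abs{j-k}\le\ell$. For $k>\ell$, this polynomial depends on $k$ only through a shift of indices, and it vanishes at the free values. Setting $a_m=0$ gives the corresponding entry for $J_{m;F}$.

\begin{theorem}[Case \cite{Case}]\label{T3.1}
For all $n,\ell\ge1$,
\begin{align}
Z(J_n)&=\ln\gamma_n+\calE_0(J_n),\label{3.1}\\
Y_\ell(J_n)&=\Tr B_\ell(J_n)+X_\ell(J_n).\label{3.2}
\end{align}
\end{theorem}

\begin{proof}
Factor $u_n(z)=\gamma_n\prod_\lambda(1-\lambda z)$. By Lemma~\ref{L2.3}, the $\lambda$ with $\abs\lambda>1$ are the $\beta_j^\pm(J_n)$, and $\ln(\nu_0'/\nu_n')=2\ln\abs{u_n(e^{i\theta})}$. The Fourier series of the factors are given by
\begin{alignat*}{2}
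\ln\abs{1-\lambda e^{i\theta}}&=-\Rea\sum_{\ell\ge1}\ell^{-1}\lambda^\ell e^{i\ell\theta}&\qquad&(\abs\lambda\le1),\\
\ln\abs{1-\beta e^{i\theta}}&=\ln\abs\beta+\ln\abs{1-\beta^{-1}e^{i\theta}}&&(\beta\text{ real},\ \abs\beta>1).
\end{alignat*}
Reading off the coefficients gives \eqref{3.1} and $Y_\ell(J_n)=\ell^{-1}\sum_\lambda\lambda^\ell+X_\ell(J_n)$.

It remains to identify $\ell^{-1}\sum_\lambda\lambda^\ell$, which is the coefficient of $z^\ell$ in $-\ln u_n$. For $m\ge n$, let $K=(J_n)_{m;F}$ and $K_0=(J_0)_{m;F}$, and put
\[
F_m(z)=z^mP_m(z+z^{-1};J_n)=\gamma_n\det(1-zK+z^2).
\]
The Wronskian in Lemma~\ref{L2.3}, evaluated at $k=m>n$, gives $F_m=u_n+z^2F_{m-1}$. For $J_0$, the corresponding polynomial is $1+z^2+\dots+z^{2m}$. Hence, near $z=0$,
\[
u_n(z)=\gamma_n\,\frac{\det(1-zK+z^2)}{\det(1-zK_0+z^2)}+O(z^{2(m-n)}).
\]
Since $-\ln(1-tz+z^2)=\sum_{\ell\ge1}\frac2\ell T_\ell(t/2)z^\ell$, the coefficient we want equals $\frac2\ell\Tr[T_\ell(K/2)-T_\ell(K_0/2)]$ for large $m$. By locality, this is $\Tr B_\ell(J_n)$.
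\end{proof}

We record one combination of these rules. Let
\[
\calE_2(J)=\sum_{j,\pm}\bigl[\tfrac12\sinh(2s_j^\pm)-s_j^\pm\bigr],\qquad s_j^\pm=\ln\abs{\beta_j^\pm},
\]
and let $G(a)=a^2-1-\ln a^2$, so that $G(a)\ge(a-1)^2$. Since $B_2(J)=\frac12(J^2-J_0^2)$, adding \eqref{3.1} to half of \eqref{3.2} with $\ell=2$ gives
\begin{equation}\label{3.3}
Z_2^-(J_n)+\calE_2(J_n)=\sum_{j=1}^n\bigl[\tfrac14b_j^2+\tfrac12G(a_j)\bigr].
\end{equation}

The eigenvalue sums obey the same inequalities as the Szeg\H{o} integrals. This is essentially in \cite{KS}.

\begin{lemma}\label{L3.2}
Let $f$ be continuous on $\bbR$, zero on $[-2,2]$, nondecreasing on $[2,\infty)$, and nonincreasing on $(-\infty,-2]$. Put $S(J)=\sum_{j,\pm}f(E_j^\pm(J))$. Then there is $C<\infty$ such that
\[
S(J)\le\liminf S(J_n)\le\limsup S(J_n)\le S(J)+C.
\]
If $J-J_0$ is compact, one can take $C=0$.
\end{lemma}

\begin{proof}
Since $\nu_n\to\nu$, each neighborhood of an eigenvalue of $J$ outside $[-2,2]$ contains an eigenvalue of $J_n$ for large $n$. This gives the first inequality.

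The compression of $J_n$ to $\delta_{n+1}^\perp$ is $J_{n;F}\oplus J_0$, and $J_{n;F}$ is a compression of $J$. By the min-max principle,
\begin{equation}\label{3.4}
\abs{E_{j+1}^\pm(J_n)}\le\abs{E_j^\pm(J)}\qquad(j\ge1).
\end{equation}
As $\abs{E_1^\pm(J_n)}$ is bounded, the last inequality follows. If $J-J_0$ is compact, then $\|J_n-J\|\to0$, so $E_j^\pm(J_n)\to E_j^\pm(J)$ for each $j$. When $S(J)<\infty$, \eqref{3.4} and dominated convergence give $S(J_n)\to S(J)$.
\end{proof}

\section{The $C_0$ and Higher Sum Rules}\label{s4}

Let $\bar A_0(J)=\limsup\ln\gamma_n$ and $\ul A_0(J)=\liminf\ln\gamma_n$. The conditional trace of a bounded operator $B$ is $\cTr B=\lim_N\sum_{k\le N}\langle\delta_k,B\delta_k\rangle$, when this limit exists and is finite. We keep the labeling of \cite[Theorem~4.1]{SZ}.

\begin{theorem}\label{T4.1}
Let $\sigma_\ess(J)\subset[-2,2]$. The conditions
\begin{alignat*}{2}
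&\mathrm{(i)}\ \ \bar A_0(J)>-\infty,&\qquad&\mathrm{(ii)}\ \ \ul A_0(J)<\infty,\\
&\mathrm{(iii)}\ \ Z(J)<\infty,&&\mathrm{(iv)}\ \ \calE_0(J)<\infty
\end{alignat*}
are related as follows.
\begin{itemize}
\item[(a)] {\rm(ii)} and {\rm(iv)} imply {\rm(iii)} and {\rm(i)}.
\item[(b)] {\rm(i)} and {\rm(iii)} imply {\rm(iv)} and {\rm(ii)}.
\item[(c)] {\rm(iii)} implies $\bar A_0(J)<\infty$.
\item[(d)] {\rm(iv)} implies $\ul A_0(J)>-\infty$.
\end{itemize}
If {\rm(iii)} and {\rm(iv)} hold, then so do {\rm(i)} and {\rm(ii)}, $J-J_0$ is Hilbert--Schmidt, and for every $\ell\ge1$:
\begin{itemize}
\item[(e)] $A_0(J)=\lim\ln\gamma_n$ exists, is finite, and obeys $Z(J)=A_0(J)+\calE_0(J)$.
\item[(f)] The series $X_\ell(J)$ converges absolutely, and $X_\ell(J)=\lim_nX_\ell^{(n)}(J)$.
\item[(g)] $\cTr B_\ell(J)$ exists and equals $\lim_n\zeta_\ell^{(n)}(J)$. In particular, $\sum b_j$ converges.
\item[(h)] $Y_\ell(J)=\cTr B_\ell(J)+X_\ell(J)$.
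\end{itemize}
\end{theorem}

{\it Remarks.} 1. Theorem~1 is the case $\bar A_0(J)=\ul A_0(J)$ of (a)--(e).

\smallskip
2. The quantities in (f) and (g) are the terms of the step-by-step sum rules of \cite{SZ}. Under (iv), they are
\begin{align*}
X_\ell^{(n)}(J)&=X_\ell(J)-X_\ell(J^{(n)}),\\
\zeta_\ell^{(n)}(J)&=\frac2\ell\lim_{m\to\infty}\bigl[\Tr T_\ell(J_{m;F}/2)-\Tr T_\ell(J^{(n)}_{m-n;F}/2)\bigr].
\end{align*}
They play no role in our argument. We identify their limits at the end only so that every assertion of \cite[Theorem~4.1]{SZ} is covered.

\begin{proof}
By \eqref{3.1},
\begin{equation}\label{4.1}
\ln\gamma_n=Z(J_n)-\calE_0(J_n).
\end{equation}
We apply Theorem~\ref{T2.1} to the first term and Lemma~\ref{L3.2} to the second. Below, $C$ denotes a finite constant.

\smallskip
\noindent\ul{Proof of (a), (d).} \ Under (iv), $\calE_0(J_n)$ is bounded, so
\[
\ul A_0(J)\ge Z(J)-C.
\]
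Since $Z(J)>-\infty$, this gives (d), and hence (i). It also shows that (ii) implies (iii).

\smallskip
\noindent\ul{Proof of (b), (c).} \ Under (iii), $Z(J_n)$ is bounded, so
\[
\bar A_0(J)\le C-\calE_0(J).
\]
Since $\calE_0(J)\ge0$, this gives (c), and hence (ii). It also shows that (i) implies (iv).

\smallskip
Assume (iii) and (iv) from now on. Then (i) and (ii) hold by (c) and (d). Each of the terms $\abs{\beta^\ell-\beta^{-\ell}}$ is $O(\ln\abs\beta)$ for bounded $\abs\beta\ge1$, so $X_\ell(J)$ converges absolutely and $\calE_2(J)<\infty$. Also $Z_2^-(J)<\infty$. By Theorem~\ref{T2.1} and Lemma~\ref{L3.2}, the left side of \eqref{3.3} is bounded above. Thus $\sum[b_j^2+(a_j-1)^2]<\infty$, that is, $J-J_0$ is Hilbert--Schmidt. In particular, both results now apply with $C=0$.

\smallskip
\noindent\ul{Proof of (e).} \ Let $n\to\infty$ in \eqref{4.1}.

\smallskip
\noindent\ul{Proof of (f), (g), (h).} \ Since $Y_\ell=2(Z-Z_\ell^+)$, Theorem~\ref{T2.1} gives $Y_\ell(J_n)\to Y_\ell(J)$. Lemma~\ref{L3.2}, applied to $\abs{\beta^\ell-\beta^{-\ell}}$ on each half-line separately, gives $X_\ell(J_n)\to X_\ell(J)$. So by \eqref{3.2},
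\[
\Tr B_\ell(J_n)\to Y_\ell(J)-X_\ell(J).
\]
Let $t_n(J)=\sum_{k\le n}\langle\delta_k,B_\ell(J)\delta_k\rangle$. By locality, the diagonal entries of $B_\ell(J_n)$ agree with those of $B_\ell(J)$ for $k\le n-\ell$ and vanish for $k>n+\ell$. The $2\ell$ entries in between tend to zero for both operators, since $a_j\to1$ and $b_j\to0$. Thus $t_n(J)-\Tr B_\ell(J_n)\to0$. Hence $\cTr B_\ell(J)$ exists and (h) holds. For $\ell=1$, we have $t_n(J)=\sum_{j\le n}b_j$.

Finally, $J^{(n)}$ is a compression of $J$ and tends to $J_0$ in norm. So $E_j^\pm(J^{(n)})$ lies between $\pm2$ and $E_j^\pm(J)$ and tends to $\pm2$. By dominated convergence, $X_\ell(J^{(n)})\to0$, which completes (f). By locality, $\zeta_\ell^{(n)}(J)=t_{n+\ell}(J)-t_\ell(J^{(n)})$, and the last term tends to zero. This completes (g).
\end{proof}

\section{Shohat's Theorem, the $P_2$ Rule, and $O(n^{-1})$ Perturbations}\label{s5}

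The extension of Shohat's theorem in \cite[Theorem~2]{SZ} is contained in Theorem~\ref{T4.1}. If $\calE_0(J)<\infty$, then (a) and (c) show that $Z(J)<\infty$ exactly when $\ul A_0(J)<\infty$. In that case, $\sum\ln a_j$, $\sum b_j$, and $\sum[(a_j-1)^2+b_j^2]$ all converge. Two further results follow just as quickly.

\begin{corollary}[Killip--Simon \cite{KS}]\label{C5.1}
If $\sigma_\ess(J)\subset[-2,2]$, then, with the value $+\infty$ allowed,
\[
Z_2^-(J)+\calE_2(J)=\sum_{j=1}^\infty\bigl[\tfrac14b_j^2+\tfrac12G(a_j)\bigr].
\]
\end{corollary}

\begin{proof}
Let $n\to\infty$ in \eqref{3.3}. By Theorem~\ref{T2.1} and Lemma~\ref{L3.2}, the two sides are finite or infinite together. If they are finite, then $J-J_0$ is compact, so $C=0$ and they are equal.
\end{proof}

\begin{corollary}[{\cite[Theorems~3 and 4]{SZ}}]\label{C5.2}
Let $J-J_0$ be Hilbert--Schmidt, and suppose that for one choice of sign,
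\[
\limsup_n\biggl(-\sum_{j=1}^n(a_j-1\pm\tfrac12b_j)\biggr)=\infty.
\]
Then $Z_1^\pm(J)=\infty$, and so $Z(J)=\infty$. In particular, $Z(J)=\infty$ if $n(a_n-1)\to a$ and $nb_n\to b$ for finite $a,b$ with $2a<\abs b$.
\end{corollary}

\begin{proof}
Form $Z_1^\pm(J_n)=Z(J_n)\mp\frac12Y_1(J_n)$ from Theorem~\ref{T3.1}. An eigenvalue with $\ln\abs\beta=s$ contributes at least $s-\sinh s\ge s-\frac12\sinh2s$. Using also $\ln a_j\le a_j-1$, we get
\[
Z_1^\pm(J_n)\ge-\sum_{j=1}^n(a_j-1\pm\tfrac12b_j)-\calE_2(J_n).
\]
The last term is bounded by Corollary~\ref{C5.1} and Lemma~\ref{L3.2}, so Theorem~\ref{T2.1} gives $Z_1^\pm(J)=\infty$. In the special case, the sum is $(a\pm\frac12b)\ln n+o(\ln n)$, and we choose the sign so that $\pm b=-\abs b$.
\end{proof}

\end{document}
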